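\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{An Elementary Proof of the Non-asymptotic Bahadur Representation
for the Hodges--Lehmann Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous inference on many heavy-tailed variables calls for estimators
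that are nearly linear with very high probability. Fan, Lou and Yu showed that
the Hodges--Lehmann (HL) estimator has this property: it has sub-Gaussian
deviations, and it is within $O(z/n)$ of an average of bounded independent
variables outside an event of probability $O(e^{-z})$. Their proof combines
chaining with the Gin\'e--Lata{\l}a--Zinn inequality for degenerate
$U$-statistics. This paper proves the same theorem with neither tool. The
expansion is obtained from one elementary martingale inequality, whose short
proof is included, and a sum of $p$th moments over a single grid. The constants
are explicit, and $z$ may be as large as a constant multiple of $n$. Two-sample
and bootstrap expansions follow in a few more lines.
\end{abstract}

\section{Introduction}

Heavy tails are common in large-scale data, and they can make procedures based
on sample means unreliable. The estimator of \citet{HL1963}, the median of the
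pairwise averages of a sample, is an attractive substitute because it needs no
moments and no tuning. To use it on thousands of variables at once, however,
one has to know how close it is to a linear statistic on events of very high
probability.

Linear approximations of sample quantiles go back to \citet{Bahadur1966},
\citet{Kiefer1967} and \citet{Ghosh1971}. They were extended to quantiles of
$U$-statistics by \citet{CS1988}, among others, and to dependent data by
\citet{Wendler2011}. \citet{Arcones1996} showed that the order of the remainder
is governed by the local variance of the underlying $U$-process, and that a
$U$-quantile can be as regular as a differentiable functional. These results
are asymptotic. The finite-sample theorem for the HL estimator is due to
\citet{FLY2023}. It is the first theorem of their paper, and their
Berry--Esseen, moderate deviation and multiple testing results are built on it.

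The difficulty in that theorem is to bound the oscillation of a $U$-process
near its median by $O(z/n)$, with no factor $\log n$. \citet{FLY2023} use the
decomposition of \citet{Hoeffding1948}. They handle the linear part by dyadic
chaining, and the degenerate part by a union bound and the four-regime
exponential inequality of \citet[Theorem 3.3]{GLZ2000}. They then interpolate
between grid points, localize the estimator and invert the process. The
degenerate part can also be handled by maximal inequalities for $U$-processes
indexed by VC classes \citep{AG1993,MY2026}, but these rest in turn on entropy
bounds and chaining. We know of no earlier proof that avoids such machinery.

In this paper, we work with $p$th moments, where $p=z$. Put $\delta=p/n$, and
consider a grid of mesh $\delta$ in a window of width of order $\sqrt\delta$.
An increment of the $U$-process within the window has an \emph{indicator} as
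its kernel, so the $p$th moment of the kernel is $O(\sqrt\delta)$ whatever the
value of $p$. The crudest moment bound for degenerate $U$-statistics then
bounds the $p$th moment of the degenerate increment by
$(8\delta)^p\cdot O(\sqrt\delta)$. The grid has $O(1/\sqrt\delta)$ points, so
summing over it costs only a constant.

Our contributions are the following.
\begin{itemize}
\item We prove the theorem of \citet{FLY2023} in full, with explicit constants.
The cancellation above replaces the Gin\'e--Lata{\l}a--Zinn inequality.
Integrating a derivative replaces chaining. Trapping the estimator between two
grid points replaces interpolation, localization and inversion. Beyond textbook
inequalities, the only result we quote is Hoeffding's lemma.
\item We show that the same proof covers two samples with bounded densities,
and that a bootstrap expansion follows from the theorem itself, with no further
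empirical process theory.
\end{itemize}

The tools themselves are known. Combining a grid with monotonicity is the device
of \citet{Bahadur1966}, and our bracketing step is close to the argument of
\citet{Ghosh1971}. \citet{FLY2023} already separate the linear and degenerate
increments and exploit the small variance of the latter. The martingale
inequality and its proof follow \citet{Rio2009}; see also \citet{Pinelis1994}.
Iterating such an inequality is a standard way to bound degenerate
$U$-statistics \citep{KB1994,Giraudo2024}. What we add is the observation that
this crude bound already suffices, and the short proof that results.

\subsection{Roadmap}
In \S\ref{sec:est} we state the main theorem and its two-sample analogue, and
\S\ref{sec:boot} treats the bootstrap. We close with a discussion in
\S\ref{sec:conc}. Proofs are in the appendix, where Appendix~\ref{app:lemmas}
and \S\ref{app:main} make up the entire proof of the main theorem.

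\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min(a,b)$, and $\II\{\cdot\}$ is
an indicator. For a random variable $Z$ we put $\|Z\|_p=(\EE|Z|^p)^{1/p}$. For
a kernel $h$ of two arguments, $\|h\|_p$ means $\|h(\xi_1,\xi_2)\|_p$, where
$\xi_1,\xi_2$ are independent copies of the noise.

\section{Deviation Bounds and Expansions}\label{sec:est}

\subsection{One-sample Problem}
We observe $X_i=\theta+\xi_i$ for $i\in[n]$, where $n\ge2$ and the $\xi_i$ are
i.i.d.\ with distribution function $F$. Define
\[
U(t)=\PP\Big(\frac{X_1+X_2}{2}\le t\Big),\qquad
U_n(t)=\binom n2^{-1}\sum_{i<j}\II\Big\{\frac{X_i+X_j}{2}\le t\Big\}.
\]
The noise is centered so that $\theta=\inf\{t:U(t)\ge1/2\}$, and the HL
estimator is $\hat\theta=\inf\{t:U_n(t)\ge1/2\}$. The only property of
$\hat\theta$ that we use is
\begin{equation}\label{eq:median}
U_n(t)<1/2\ \Longrightarrow\ \hat\theta\ge t,\qquad
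U_n(t)>1/2\ \Longrightarrow\ \hat\theta\le t,
\end{equation}
so any other convention for the median would do. The linear approximation to
$\hat\theta-\theta$ is
\[
T_n=\frac1n\sum_{i=1}^n\psi_i,\qquad
\psi_i=\frac{1-2F(-\xi_i)}{U'(\theta)}.
\]

\begin{theorem}\label{thm:main}
Suppose that $U'\ge\kappa_0$ on $[\theta-c_0,\theta+c_0]$, where
$c_0,\kappa_0>0$.
\begin{enumerate}
\item[(a)] For every $z>0$,
\[
\PP(|\hat\theta-\theta|>z)\le2\exp\{-n\kappa_0^2(z\wedge c_0)^2\}.
\]
\item[(b)] Suppose also that $F$ has a bounded density $f$, and that
$|U''|\le\kappa_1$ on $[\theta-c_1,\theta+c_1]$, where $c_1,\kappa_1>0$. Put
\begin{equation}\label{eq:constants}
K=400\Big(\frac{\|f\|_\infty}{\kappa_0}+\frac{\kappa_1}{\kappa_0^2}\Big),
\qquad c=\Big(\frac1K\wedge\frac{\kappa_0c_1}{4}\Big)^2.
\end{equation}
Then, for every $0<z\le cn$,
\[
\PP\Big(|\hat\theta-\theta-T_n|>\frac{Kz}{\kappa_0n}\Big)\le8e^{-z}.
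\]
\end{enumerate}
\end{theorem}

The hypotheses are those of \citet{FLY2023}, and (a) is their deviation bound
with the same constants. Their expansion is stated for $z=o(n)$, with threshold
$C_1\max(z,1)/n$ and probability $C_2e^{-z}$. It follows from (b) with
$C_1=K/\kappa_0$ and $C_2=8$. Hence Theorem~\ref{thm:main} can be substituted
wherever they invoke their theorem. We have not tried to optimize the number
$400$.

\subsection{Two-sample Problem}
Let $Y_j=\theta^\circ+\varepsilon_j$, $j\in[m]$, be a second i.i.d.\ sample,
independent of the first, and let $G$ be the distribution function of
$\varepsilon_1$. Put $\Theta=\theta-\theta^\circ$ and
$\cU(t)=\PP(X_1-Y_1\le t)$. Here the centering condition is $\cU(\Theta)=1/2$,
and the HL estimator $\hat\Theta$ is the median of the $nm$ differences
$X_i-Y_j$.

\begin{proposition}\label{prop:two}
Suppose that $F$ and $G$ have densities bounded by $B$, that
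$\cU'(\Theta)\ge\kappa_0>0$, and that $|\cU''|\le\kappa_1$ on
$[\Theta-c_1,\Theta+c_1]$. Define $K$ and $c$ by \eqref{eq:constants} with $B$
in place of $\|f\|_\infty$, and let $N=n\wedge m$. Then, for $0<z\le cN$,
\[
\PP\bigg(\bigg|\hat\Theta-\Theta-\frac1{\cU'(\Theta)}
\bigg\{\frac1n\sum_{i=1}^nG(\xi_i)-\frac1m\sum_{j=1}^mF(\varepsilon_j)\bigg\}
\bigg|>\frac{Kz}{\kappa_0N}\bigg)\le8e^{-z}.
\]
\end{proposition}

\begin{remark}
The two-sample expansion in the arXiv version of \citet{FLY2023} assumes that
$\cU'$ is bounded, in place of our condition on the two densities. Some
regularity of each distribution is needed. If $\varepsilon_1=0$ and $\xi_1$ is
standard normal, then $\cU$ is smooth with bounded derivatives, but
$\hat\Theta$ is a sample median, whose remainder has exact order $n^{-3/4}$
\citep{Kiefer1967}.
\end{remark}

\section{Bootstrap Calibration}\label{sec:boot}

Return to one sample, and let $\omega_1,\dots,\omega_n$ be i.i.d., uniform on
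$\{0,2\}$ and independent of the data. The bootstrap estimator
$\hat\theta^\star$ of \citet{FLY2023} is the HL estimator of the subsample
indexed by $\cS=\{i:\omega_i=2\}$; we set $\hat\theta^\star=0$ if $|\cS|<2$.
They expand it by studying a weighted $U$-process conditionally on the data. It
is quicker to condition on the weights, since the subsample is then i.i.d.\ and
Theorem~\ref{thm:main} applies to it. This gives the following counterpart of
their expansion, in which $\PP^\star$ denotes probability given the data.

\begin{proposition}\label{prop:boot}
Assume the conditions of Theorem~\ref{thm:main}(b), and let $z,w>0$ satisfy
$z+w\le cn/4$. With probability at least $1-e^{-w}$,
\[
\PP^\star\bigg(\bigg|\hat\theta^\star-\hat\theta
-\frac1n\sum_{i=1}^n(\omega_i-1)\psi_i\bigg|
>\frac{6K(z+w)}{\kappa_0n}\bigg)\le20e^{-z}.
\]
\end{proposition}

\section{Conclusion}\label{sec:conc}

The finite-sample Bahadur representation of the HL estimator requires no sharp
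inequality for $U$-statistics and no chaining. A basic $L^p$ bound is enough,
because the number of grid points is offset by the small probability that a
pairwise average falls in the window. We have not revisited the later steps by
which \citet{FLY2023} pass from expansions to large-scale tests.

Two directions seem worth pursuing. One is to treat quantiles of $U$-statistics
of higher order by iterating the martingale inequality further. The other is to
find the best constant in the remainder, which matters at moderate sample
sizes.

\appendix

\section{Lemmas}\label{app:lemmas}

The first lemma is used only for part (a) of Theorem~\ref{thm:main}. For even
$n$ it is the inequality of \citet{Hoeffding1963}, whose exponent is
$2\lfloor n/2\rfloor u^2$. The exponent $nu^2$ for odd $n$ is also known: it
follows from the H\"older inequality of \citet{Finner1992}, and for indicator
kernels from \citet{GLSS2015}. We prove it directly from Hoeffding's lemma,
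which states that $\EE e^{s(Z-\EE Z)}\le e^{s^2/8}$ for all $s\in\RR$ when
$0\le Z\le1$.

\begin{lemma}\label{lem:hoeffding}
Let $h$ be a symmetric kernel with values in $[0,1]$ and mean $\mu$, and let
$H_n=\binom n2^{-1}\sum_{i<j}h(\xi_i,\xi_j)$. For $u>0$, both
$\PP(H_n\ge\mu+u)$ and $\PP(H_n\le\mu-u)$ are at most $e^{-nu^2}$.
\end{lemma}

\begin{proof}
Set $\xi_{n+1}=\xi_1$. Then $H_n$ is the average of
$n^{-1}\sum_{i=1}^nh(\xi_i,\xi_{i+1})$ over all permutations of the sample. Let
$g=g_1=e^{\lambda(h-\mu)/n}$ and
$g_{k+1}(x,y)=\EE\{g_k(x,\xi_1)g(\xi_1,y)\}$, so that
$\|g_{k+1}\|_2\le\|g_k\|_2\|g\|_2$ by the Cauchy--Schwarz inequality. Jensen's
inequality, Cauchy--Schwarz and Hoeffding's lemma give
\[
\EE e^{\lambda(H_n-\mu)}\le\EE\prod_{i=1}^ng(\xi_i,\xi_{i+1})
=\EE\{g_{n-1}(\xi_1,\xi_n)g(\xi_n,\xi_1)\}\le\|g\|_2^n\le e^{\lambda^2/(4n)}.
\]
Apply Markov's inequality with $\lambda=\pm2nu$.
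\end{proof}

The second lemma is the only tool for part (b). For a bounded symmetric kernel
$h$, define
\[
\bar h(x,y)=h(x,y)-\EE h(x,\xi_2)-\EE h(\xi_1,y)+\EE h(\xi_1,\xi_2),\qquad
D_n(h)=\binom n2^{-1}\sum_{i<j}\bar h(\xi_i,\xi_j).
\]

\begin{lemma}\label{lem:rio}
Let $p\ge2$. Bounded martingale differences $d_1,\dots,d_k$ satisfy
\begin{equation}\label{eq:rio}
\|d_1+\dots+d_k\|_p^2\le(p-1)\big(\|d_1\|_p^2+\dots+\|d_k\|_p^2\big).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] an average of $n$ independent centered variables, each at most $b$
in absolute value, has $L^p$ norm at most $b\sqrt{p/n}$;
\item[(ii)] $\|D_n(h)\|_p\le(8p/n)\|h\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it suffices to show that
$\|V+W\|_p^2\le\|V\|_p^2+(p-1)\|W\|_p^2$ when $V,W$ are bounded and
$\EE(W\mid V)=0$. We may assume $\|V\|_p>0$. The function $\nu(s)=\EE|V+sW|^p$
is $C^2$, and $\nu(s)\ge\nu(0)>0$ by the conditional Jensen inequality. Thus
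$\varphi=\nu^{2/p}$ has $\varphi'(0)=0$. By the concavity of $x^{2/p}$ and
H\"older's inequality,
\[
\varphi''(s)\le\tfrac2p\,\nu(s)^{2/p-1}\nu''(s)
=2(p-1)\,\nu(s)^{2/p-1}\,\EE\big(|V+sW|^{p-2}W^2\big)\le2(p-1)\|W\|_p^2.
\]
Hence $\varphi(1)\le\varphi(0)+(p-1)\|W\|_p^2$. This proves \eqref{eq:rio}, and
(i) is a special case.

For (ii), note that $\bar h$ has mean zero in either argument when the other is
fixed. So the sums $\sum_{i<j}\bar h(\xi_i,\xi_j)$, indexed by $j$, are
martingale differences. For fixed $j$, the terms of such a sum are martingale
differences for the filtration $\sigma(\xi_j,\xi_1,\dots,\xi_i)$, $i<j$. Two
applications of \eqref{eq:rio} give
$\|D_n(h)\|_p\le(p-1)\binom n2^{-1/2}\|\bar h\|_p$. Finally,
$\binom n2\ge n^2/4$, and $\|\bar h\|_p\le4\|h\|_p$ by Jensen's inequality.
\end{proof}

\section{Proofs of the Results in \S\ref{sec:est}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

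\begin{proof}[Proof of (a)]
Let $u=\kappa_0(z\wedge c_0)$. Since $U$ is continuous at $\theta$, we have
$U(\theta)=1/2$, and therefore $U(\theta+z)\ge1/2+u$ and $U(\theta-z)\le1/2-u$.
By \eqref{eq:median}, the event $|\hat\theta-\theta|>z$ forces
$U_n(\theta+z)\le1/2$ or $U_n(\theta-z)\ge1/2$. Each of these has probability
at most $e^{-nu^2}$ by Lemma~\ref{lem:hoeffding}.
\end{proof}

\begin{proof}[Proof of (b)]
The claim is trivial for $z<2$, since then $8e^{-z}>1$. So let $p=z\ge2$ and
$\delta=p/n$.

Replacing $X_i$ by $U'(\theta)(X_i-\theta)$ multiplies $\hat\theta-\theta-T_n$
by $U'(\theta)\ge\kappa_0$. We may therefore assume that
\[
\theta=0,\qquad U'(0)=1,\qquad f\le M,\qquad
|U''|\le\kappa\ \text{ on }[-r,r],
\]
where $M=\|f\|_\infty/\kappa_0$, $\kappa=\kappa_1/\kappa_0^2$ and
$r=\kappa_0c_1$ are computed before rescaling. It then suffices to show that
$\PP(|\hat\theta-T_n|>K\delta)\le2e^{-p}$. Here $K=400(M+\kappa)$, and the
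condition $z\le cn$ says that $K\sqrt\delta\le1$ and $4\sqrt\delta\le r$. Since
$U(t)=\EE F(2t-\xi_1)$, we also have
\begin{equation}\label{eq:lip}
|U(t)-U(0)|\le2M|t|,\quad\text{and in particular}\quad M\ge1/2.
\end{equation}

\medskip\noindent\emph{Step 1: Decomposition.}
Let $h_t(x,y)=\II\{x+y\le2t\}$. By the definition of $D_n$,
\[
U_n(t)=U(t)+A(t)+D_n(h_t),\qquad
A(t)=\frac2n\sum_{i=1}^n\{F(2t-\xi_i)-U(t)\}.
\]
As $A(0)=-T_n$, this reads $U_n(t)-1/2=t-T_n+R(t)$, where
\begin{equation}\label{eq:R}
R(t)=\{U(t)-1/2-t\}+\{A(t)-A(0)\}+D_n(h_0)+D_n(h_t-h_0).
\end{equation}
By Fubini's theorem, $A(t)-A(0)=\int_0^t\dot A(s)\,ds$ with
$\dot A(s)=\frac4n\sum_i\{f(2s-\xi_i)-\EE f(2s-\xi_i)\}$. The summands of $T_n$
are centered and bounded by $1$, and $0\le f\le M$. So Lemma~\ref{lem:rio}
gives
\begin{equation}\label{eq:inputs}
\|T_n\|_p\le\sqrt\delta,\qquad
\|\dot A(s)\|_p\le4M\sqrt\delta,\qquad
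\|D_n(h)\|_p\le8\delta\|h\|_p.
\end{equation}

\medskip\noindent\emph{Step 2: The remainder on a grid.}
Let $I=[-4\sqrt\delta,4\sqrt\delta]$ and $\cG=I\cap\delta\ZZ$. We bound the
four terms of \eqref{eq:R} in turn. On $I$, the first is at most
$8\kappa\delta$ in absolute value by Taylor's formula. For the second,
Minkowski's inequality gives
\[
\Big\|\max_{t\in\cG}|A(t)-A(0)|\Big\|_p
\le\int_I\|\dot A(s)\|_p\,ds\le32M\delta.
\]
The third has $L^p$ norm at most $8\delta$. For the fourth, $|h_t-h_0|$ is an
indicator, so \eqref{eq:lip} gives
$\|h_t-h_0\|_p^p=|U(t)-U(0)|\le8M\sqrt\delta$ on $I$. The grid has at most
$8/\sqrt\delta$ nonzero points, whence
\[
\EE\max_{t\in\cG}|D_n(h_t-h_0)|^p
\le\sum_{t\in\cG\setminus\{0\}}\|D_n(h_t-h_0)\|_p^p
\le\frac8{\sqrt\delta}\cdot(8\delta)^p\cdot8M\sqrt\delta=64M(8\delta)^p.
\]
Now $(64M)^{1/p}\le8\sqrt M$, because $p\ge2$ and $64M\ge1$. Adding the four
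bounds and using $M\ge1/2$, we obtain
\begin{equation}\label{eq:key}
\Big\|\max_{t\in\cG}|R(t)|\Big\|_p
\le\big(8\kappa+32M+8+64\sqrt M\big)\delta
\le140(M+\kappa)\delta\le(K-1)\delta/e.
\end{equation}

\medskip\noindent\emph{Step 3: Bracketing.}
By \eqref{eq:inputs}, \eqref{eq:key} and Markov's inequality for $p$th moments,
with probability at least $1-2e^{-p}$ we have
\[
|T_n|\le e\sqrt\delta\qquad\text{and}\qquad
\max_{t\in\cG}|R(t)|\le(K-1)\delta.
\]
On this event, choose $t_-,t_+\in\delta\ZZ$ such that
$(K-1)\delta<\pm(t_\pm-T_n)\le K\delta$. Both points belong to $\cG$, since
$|t_\pm|\le e\sqrt\delta+K\delta\le4\sqrt\delta$. The identity
$U_n(t)-1/2=t-T_n+R(t)$ now shows that $U_n(t_-)<1/2<U_n(t_+)$. By
\eqref{eq:median}, $t_-\le\hat\theta\le t_+$, and so
$|\hat\theta-T_n|\le K\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

\begin{proof}
Take $p=z\ge2$ and $\delta=p/N$. Shift and rescale as above, so that $\Theta=0$,
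$\cU'(0)=1$ and both densities are at most $M=B/\kappa_0$. Then $\cU$ satisfies
\eqref{eq:lip}. Let $h_t(x,y)=\II\{x-y\le t\}$. The empirical distribution
function of the differences equals $\cU(t)+A(t)+D(h_t)$, where
\[
A(t)=\frac1n\sum_i\{1-G(\xi_i-t)-\cU(t)\}
+\frac1m\sum_j\{F(\varepsilon_j+t)-\cU(t)\},\qquad
D(h)=\frac1{nm}\sum_{i,j}\bar h(\xi_i,\varepsilon_j).
\]
Here $\bar h$ and $\|h\|_p$ are defined with $\varepsilon_1$ in place of
$\xi_2$. The linear term in the proposition is $T=-A(0)$. Each of $T$ and
$\dot A(s)$ is a sum of two averages of independent centered variables, bounded
by $1/2$ for $T$ and by $M$ for $\dot A(s)$. Thus $\|T\|_p\le\sqrt\delta$ and
$\|\dot A(s)\|_p\le2M\sqrt\delta$ by Lemma~\ref{lem:rio}(i). Applying
\eqref{eq:rio} in $j$ given the $\xi_i$, and then in $i$ given $\varepsilon_j$,
yields $\|D(h)\|_p\le4p\|h\|_p/\sqrt{nm}\le4\delta\|h\|_p$. So \eqref{eq:R} and
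\eqref{eq:inputs} hold with $\cU,T,D$ in place of $U,T_n,D_n$, and Steps 2 and
3 apply without change.
\end{proof}

\section{Proof of the Result in \S\ref{sec:boot}}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Put $u=z+w$. We may assume $u\ge2$, since otherwise $20e^{-z}>1$. Let $s=|\cS|$
and $\bar\psi=s^{-1}\sum_{i\in\cS}\psi_i$. The quantity to be bounded is
\[
\Delta=(\hat\theta^\star-\theta-\bar\psi)-(\hat\theta-\theta-T_n)
-(2s/n-1)\bar\psi.
\]
By Hoeffding's inequality for sums, $|2s/n-1|\le\sqrt{2u/n}$ except with
probability $2e^{-u}$. Since $K\ge200$ and $u\le cn/4$, this implies
$s\ge n/4\ge u/c\ge2$. Condition on such a set $\cS$. By
Theorem~\ref{thm:main}(b),
$|\hat\theta^\star-\theta-\bar\psi|\le4Ku/(\kappa_0n)$ except with probability
$8e^{-u}$. Since $|\psi_i|\le1/\kappa_0$, Hoeffding's inequality gives
$|\bar\psi|\le\sqrt{8u/n}/\kappa_0$ except with probability $2e^{-u}$. Applying
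Theorem~\ref{thm:main}(b) also to the full sample, and using $5K+4\le6K$, we
get
\[
\EE\,\PP^\star\Big(|\Delta|>\frac{6Ku}{\kappa_0n}\Big)
=\PP\Big(|\Delta|>\frac{6Ku}{\kappa_0n}\Big)\le20e^{-z-w}.
\]
By Markov's inequality, the conditional probability exceeds $20e^{-z}$ with
probability at most $e^{-w}$.
\end{proof}

\end{document}
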